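\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title[Counting without Mixing]{Counting without Mixing for Convex Cocompact Subgroups of Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gekhtman's asymptotic formulas for the number of orbit points and of closed geodesics of a convex cocompact group $G<\Mod(S)$. We regard the elements of $G$ as maps of the space of measured foliations and show that, after rescaling, they equidistribute among maps of rank one. No mixing theorem and no hypothesis on strata is used.
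\end{abstract}

\maketitle
\tableofcontents

\section{Statement of Results}

Margulis \cite{Mar} found the asymptotic number of orbit points and of closed geodesics for compact manifolds of negative curvature, and Roblin \cite{Rob} extended his results to quotients of $CAT(-1)$ spaces. For the Teichm\"uller metric, the corresponding formulas were proved in \cite{ABEM,EM} for the whole mapping class group, and were given by Gekhtman \cite{Gek} for convex cocompact subgroups. These proofs pass through the mixing of a geodesic flow. Here we prove Gekhtman's formulas directly.

Let $S$ be a closed surface of genus at least $2$, and let $d$ be the Teichm\"uller metric on $\Teich(S)$. A subgroup of $\Mod(S)$ is \emph{convex cocompact} if it has a quasiconvex orbit in $\Teich(S)$. It is \emph{nonelementary} if it contains two pseudo-Anosov elements with disjoint fixed sets in $PMF$.

\begin{thm}\label{orbit}
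Let $G<\Mod(S)$ be nonelementary and convex cocompact, with exponent of convergence $h$. There is a positive, continuous, $G$-invariant function $\Lambda$ on $\Teich(S)$ such that for all $x,y\in\Teich(S)$,
$$\lim_{R\to\infty}e^{-hR}\,\#\{\gamma\in G: d(x,\gamma y)\le R\}=\Lambda(x)\Lambda(y).$$
\end{thm}

\begin{thm}\label{closed}
For $G$ as above, let $n(R)$ be the number of oriented primitive closed geodesics of length at most $R$ in $\Teich(S)/G$. Then
$$\lim_{R\to\infty}hRe^{-hR}\,n(R)=1.$$
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Gek}, without the assumption that some axis lies in the principal stratum. Torsion requires two conventions. Orbit points are counted with multiplicity; to count the set $B_R(x)\cap Gy$, divide by the order of the stabilizer of $y$. A closed geodesic is a $G$-orbit of oriented pseudo-Anosov axes. If $G$ is torsion free, this is the same as a conjugacy class of primitive pseudo-Anosov elements. With torsion it need not be: in genus $2$, adjoining the hyperelliptic involution at least doubles the number of such classes.

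The proof studies the measures
$$\mu_T=T^{-h}\sum_{\gamma\in G}\delta_{\gamma/T},$$
where $\gamma/T$ is the self-map $\alpha\mapsto T^{-1}\gamma\alpha$ of the space $MF$ of measured foliations. It has three steps.
\begin{enumerate}
\item Every limit of the $\mu_T$ lives on maps of rank one, $\alpha\mapsto i(\eta,\alpha)v$, and is $G$-invariant in the variable $v$ (Section \ref{s:limits}).
\item Such an invariant measure is unique up to a factor (Section \ref{s:erg}).
\item There is a compactly supported continuous function $\Psi$ with $\mu_T(\Psi)=1$ \emph{exactly}, for every $T\ge1$. This fixes the factor (Section \ref{s:orbit}).
\end{enumerate}

The closest earlier proof of Theorem \ref{orbit} combines two papers. Gekhtman and Ma \cite{GM} removed the hypothesis on strata, and with it the Hodge norm estimates of \cite{Gek}. They treat all nonelementary groups with finite Bowen--Margulis measure. Their proof uses the Hopf--Tsuji--Sullivan dichotomy, optimal geodesics to the Gardiner--Masur boundary, Babillot's proof of mixing, and shadow estimates in the style of Roblin and Link. It also needs the nonarithmeticity of the length spectrum. Choi and Kim \cite{CK2} report a mistake in the argument first offered for that fact, and give a new proof. Related counting theorems for abstract boundary actions and for hyperbolic groups, again assuming nonarithmeticity, are in \cite{BCZZ,Can}. We use none of these results. Our inputs are the classical facts listed in Section \ref{s:back}, and we do not prove the mixing theorem of \cite{Gek}, since it is not needed.

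Several ideas are borrowed. The plan of identifying a limit of rescaled counting measures by ergodicity, and its constant by an average, is Mirzakhani's \cite{Mir2}; see also \cite{RS}, and \cite{Mau} for rescaled lattices in matrix groups. Lemma \ref{rankone} is a form of Miyachi's extension of the Gromov product \cite{Miy}. Section \ref{s:conf} follows Patterson \cite{Pat} and Sullivan \cite{Sul}. The conclusions of Section \ref{s:erg} are special cases of the measure classification in \cite{CK1}; we prove them by the familiar device of magnifying at a density point. The key idea of Section \ref{s:arith}, to run a linear recurrence backwards and contradict convexity, is due to Choi and Kim \cite{CK2}. Our version of it needs no cross ratios, invariant train track, piecewise linear decomposition or tensor products. We have not seen the identity in step (3) elsewhere.

\section{Background on Teichm\"uller Theory}\label{s:back}

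We include $0$ in $MF$, and identify measured foliations with measured geodesic laminations for a fixed hyperbolic metric on $S$. The intersection number $i$ is continuous, symmetric, $\Mod(S)$-invariant and homogeneous in each variable, and $i(\alpha,\alpha)=0$. We use the following facts.

\smallskip\noindent\textbf{(B1)}
Let $|\alpha|_x$ be the square root of the extremal length of $\alpha$ at $x$. It is continuous in $(x,\alpha)$, invariant under $\Mod(S)$, and homogeneous of degree one in $\alpha$, with compact unit ball. By \cite{Ker} and \cite{GaM} respectively,
$$e^{d(x,y)}=\max_{|\alpha|_y=1}|\alpha|_x,\qquad |\alpha|_x=\max_{|\beta|_x=1}i(\alpha,\beta).$$

\noindent\textbf{(B2)}
Let $\ell_x$ denote hyperbolic length. If $x_n$ converges to the class of $\xi$ in the Thurston compactification, there are $\epsilon_n\to0$ with $\epsilon_n\ell_{x_n}\to i(\xi,\cdot)$ uniformly on compact subsets of $MF$ \cite{Bon}.

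\smallskip\noindent\textbf{(B3)}
A pseudo-Anosov $g$ with dilatation $\lambda(g)$ has translation length $\log\lambda(g)$. It has foliations $g^\pm$ with $gg^\pm=\lambda(g)^{\pm1}g^\pm$, and $g^n\alpha\to g^+$ projectively for every $\alpha$ that is not a multiple of $g^-$. We have $i(g^+,\alpha)>0$ unless $\alpha$ is a multiple of $g^+$. The support of $g^+$ is minimal and its complement consists of finitely many ideal polygons \cite{FLP,CB}.

\smallskip\noindent\textbf{(B4)}
There are finitely many simple closed curves whose intersection numbers define an injective map $J:MF\to\R^q$ \cite[Expos\'e 6]{FLP}.

\smallskip\noindent\textbf{(B5)}
Geodesic laminations form a compact space in the Hausdorff metric, on which $\Mod(S)$ acts by homeomorphisms. If measured laminations converge projectively to $\alpha$, every Hausdorff limit of their supports contains the support of $\alpha$ \cite{CB,PH}. Given a geodesic lamination $\FF$ and $0<\epsilon<1$, collapsing the ties of a thin neighborhood of $\FF$ gives a train track $\tau$ that carries all laminations sufficiently close to $\FF$. Its train paths have geodesic curvature less than $\epsilon$, and its tangent lines are within $\epsilon$ of those of $\FF$ \cite[\S8.9]{Th}. Nonnegative weights on $\tau$ satisfying the switch conditions parametrize, continuously and homogeneously, the measured laminations carried by $\tau$ \cite[\S\S1.6--1.7]{PH}.

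\smallskip\noindent\textbf{(B6)}
From now on $G$ is nonelementary and convex cocompact. It contains a free group of rank two, and its elements of infinite order are pseudo-Anosov. Fix a point $o$ in the weak hull of $G$. The orbit $Go$ is quasiconvex, and its accumulation set $L\subset PMF$ consists of minimal uniquely ergodic foliations \cite{FM,KL}. Consequently, if $\xi\in L$ and $i(\xi,\alpha)=0$, then $\alpha$ is a multiple of $\xi$ \cite{Rees}.

\smallskip
Write $|\alpha|=|\alpha|_o$. We identify $PMF$, and so $L$, with a subset of $MF$ by the normalization $|\alpha|=1$. The projective action is then $\gamma\cdot\xi=\gamma\xi/|\gamma\xi|$. Let
$$V=\{t\xi: t>0,\ \xi\in L\}$$
be the cone over $L$. For a continuous homogeneous map $A:MF\to MF$ put $\nrm A=\max_{|\alpha|=1}|A\alpha|$. By (B1), $\nrm\gamma=\nrm{\gamma^{-1}}=e^{d(o,\gamma o)}$.

Quasiconvexity gives a constant $c\ge2$ with the following property.
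\begin{equation}\label{factor}
\text{If } 1\le T\le\nrm{g},\text{ some }\gamma\in G\text{ has }\nrm\gamma\le cT\text{ and }\nrm{\gamma^{-1}g}\le c\nrm g/T.
\end{equation}
Here $g\in G$, and $\gamma o$ is an orbit point near the point of $[o,go]$ at distance $\log T$ from $o$.

\section{Rescaled Limits of Mapping Classes}\label{s:limits}

For $v,u\in V$ let $v\otimes u$ be the map $\alpha\mapsto i(u,\alpha)v$. By (B1) its norm is $|v||u|$.

\begin{lem}\label{rankone}
If $\gamma_no\to\xi\in L$ and $\gamma_n^{-1}o\to\eta\in L$, then $\gamma_n/\nrm{\gamma_n}\to\xi\otimes\eta$ uniformly on compact subsets of $MF$.
\end{lem}

\begin{proof}
Let $\alpha_n\to\alpha$ and put $\alpha_n'=\gamma_n\alpha_n/\nrm{\gamma_n}$. Both $|\alpha_n'|$ and $\ell_{\gamma_no}(\alpha_n')=\ell_o(\alpha_n)/\nrm{\gamma_n}$ are bounded. By (B2), each accumulation point of $\alpha'_n$ has zero intersection with $\xi$, so it is a multiple of $\xi$.

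For the same reason, if $|\beta_n|=1$ then each accumulation point of $\gamma_n^{-1}\beta_n/\nrm{\gamma_n}$ is $s\eta$ with $0\le s\le1$. We get $s=1$ by choosing $\beta_n$ with $|\gamma_n^{-1}\beta_n|=\nrm{\gamma_n}$. Hence
$$|\alpha_n'|=\max_{|\beta|=1}i\bigl(\alpha_n,\gamma_n^{-1}\beta/\nrm{\gamma_n}\bigr)\longrightarrow i(\alpha,\eta),$$
and so $\alpha_n'\to i(\eta,\alpha)\xi$.
\end{proof}

Let $\CC$ be the set of all maps $t\gamma$ and $t\,\xi\otimes\eta$, where $t>0$, $\gamma\in G$ and $\xi,\eta\in L$. Give it the topology of uniform convergence on compact sets. By the lemma, its unit sphere $\CC_1$ is compact. The sphere consists of the isolated points $\gamma/\nrm\gamma$ and a copy of $L\times L$. The maps of rank one form a closed set $\partial\CC$, which we identify with $V\times L$ through $(v,\eta)\mapsto v\otimes\eta$. The group $G$ acts on $\CC$ by composition on either side, and
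$$g(v\otimes u)=gv\otimes u,\qquad (v\otimes u)g^{-1}=v\otimes gu .$$
The lemma also shows that $t\gamma\mapsto t\gamma^{-1}$, $t\,\xi\otimes\eta\mapsto t\,\eta\otimes\xi$ is a continuous involution of $\CC$.

Now let $G$ act on
$$Z=\{(A,v)\in\CC\times V:|Av|=1\}\qquad\text{by}\qquad\gamma(A,v)=(A\gamma^{-1},\gamma v).$$
Since $\nrm A|v|\ge1$ on $Z$, the set $Z_r$ where $\nrm A\le r$ and $|v|\le r$ is compact. Write $I$ for the identity map.

\begin{lem}\label{proper}
\textup{(a)} For each $r$, only finitely many $\gamma\in G$ satisfy $\gamma Z_r\cap Z_r\ne\emptyset$.

\textup{(b)} For $\xi\in L$ and $T\ge1$ there is $\gamma\in G$ such that
$$\gamma^{-1}(I/T,T\xi)=(\gamma/T,T\gamma^{-1}\xi)\in Z_c.$$
\end{lem}

\begin{proof}
(a) Otherwise there are $(A_n,v_n)\to(A,v)$ in $Z_r$ and distinct $\gamma_n$, with $\gamma_n/\nrm{\gamma_n}\to\xi\otimes\eta$, such that $\gamma_nv_n$ and $A_n\gamma_n^{-1}$ are bounded. Dividing by $\nrm{\gamma_n}$ gives $i(\eta,v)=0$ and $A\circ(\eta\otimes\xi)=0$. So $v$ is a multiple of $\eta$ and $A\eta=0$. This contradicts $|Av|=1$.

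(b) Choose $g_n\in G$ with $g_n/\nrm{g_n}\to\xi\otimes\eta$ for some $\eta$, and apply \eqref{factor} to $g_n$. Along a subsequence the same $\gamma$ works for all $n$. Then $\nrm\gamma\le cT$ and $|\gamma^{-1}\xi|=\lim\nrm{\gamma^{-1}g_n}/\nrm{g_n}\le c/T$.
\end{proof}

\section{The Conformal Measure and Shadows}\label{s:conf}

Let $N(T)=\#\{\gamma\in G:\nrm\gamma\le T\}$. By \eqref{factor}, $N(TT')\le N(cT)N(cT')$ for $T,T'\ge1$, so $N(c^2T)$ is submultiplicative in $T$. By Fekete's lemma, $\log N(T)/\log T$ has a finite limit, which is $h$, and $N(c^2T)\ge T^h$. Therefore $\sum\nrm\gamma^{-h}=\infty$. Also $h>0$, because $G$ contains a free group of rank two.

\begin{lem}\label{patterson}
There is a probability measure $\nu$ on $L$ such that
\begin{equation}\label{conformal}
\int_LF(g\zeta)\,d\nu(\zeta)=\int_LF(\zeta)\,d\nu(\zeta)
\end{equation}
for every $g\in G$ and every Borel function $F\ge0$ on $V$ that is homogeneous of degree $-h$.
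\end{lem}

\begin{proof}
For $s>h$ let $\nu_s$ be the probability measure on $\CC_1$ proportional to $\sum\nrm\gamma^{-s}\delta_{\gamma/\nrm\gamma}$. Reindexing the sum gives
$$\int\phi\bigl(gA/\nrm{gA}\bigr)\nrm{gA}^{-s}\,d\nu_s(A)=\int\phi\,d\nu_s$$
for continuous $\phi$. Take a weak limit as $s\downarrow h$. Since the series diverges at $h$, the limit lives on $L\times L$. Its first marginal is the required measure.
\end{proof}

By \eqref{conformal}, the measure
$$d\omega(t\xi)=h\,t^{h-1}\,dt\,d\nu(\xi)$$
on $V$ is $G$-invariant. Define shadows and annuli by
$$O_r(\gamma)=\{\xi\in L:|\gamma^{-1}\xi|\le r/\nrm\gamma\},\qquad G_T=\{\gamma\in G:T/c\le\nrm\gamma\le cT\}.$$
Note that $\gamma^{-1}\cdot O_r(\gamma)=\{\zeta\in L:|\gamma\zeta|\ge\nrm\gamma/r\}$. Fix any metric on $L$.

\begin{lem}\label{shadow}
Let $r\ge c^2$.

\textup{(a)} For $T\ge1$ the shadows $O_r(\gamma)$, $\gamma\in G_T$, cover $L$, with multiplicity at most a constant $M_r$. The diameter of $O_r(\gamma)$ tends to $0$ as $\nrm\gamma\to\infty$.

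\textup{(b)} If $B\subset O_r(\gamma)$ is Borel, then $\nrm\gamma^{-h}\nu(\gamma^{-1}\cdot B)\le\nu(B)\le r^h\nrm\gamma^{-h}$.

\textup{(c)} The measure $\nu$ has no atoms and has full support in $L$. Moreover
$$\inf_{\gamma\in G}\nu(\gamma^{-1}\cdot O_r(\gamma))\to1\quad\text{as }r\to\infty.$$
\end{lem}

\begin{proof}
(a) The element $\gamma$ of Lemma \ref{proper}(b) lies in $G_T$, since $1\le\nrm\gamma|\gamma^{-1}\xi|$, and $\xi\in O_{c^2}(\gamma)$. Conversely, if $\gamma\in G_T$ and $\xi\in O_r(\gamma)$, then $\gamma^{-1}(I/T,T\xi)\in Z_{cr}$. So Lemma \ref{proper}(a) bounds the multiplicity. If $\gamma_n/\nrm{\gamma_n}\to\xi\otimes\eta$ and $\zeta_n\in O_r(\gamma_n)$ converge to $\zeta$, then $i(\xi,\zeta)=\lim|\gamma_n^{-1}\zeta_n|/\nrm{\gamma_n}=0$, so $\zeta=\xi$. By compactness the diameters tend to $0$.

(b) By \eqref{conformal}, $\nu(B)=\int_{\gamma^{-1}\cdot B}|\gamma\zeta|^{-h}d\nu(\zeta)$, and $\nrm\gamma/r\le|\gamma\zeta|\le\nrm\gamma$ on the domain of integration.

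(c) By (a) and (b), every point lies in shadows of arbitrarily small measure, so there are no atoms. Given $\xi\in L$, choose $\gamma_n/\nrm{\gamma_n}\to\xi\otimes\eta$ and a point $\zeta\ne\eta$ of the support. The support is invariant and $\gamma_n\cdot\zeta\to\xi$, so it contains $\xi$. Finally, each $A\in\CC_1$ vanishes at no more than one point of $L$. Hence the upper semicontinuous functions $A\mapsto\nu\{\zeta:|A\zeta|\le1/r\}$ on $\CC_1$ decrease to $0$ as $r\to\infty$. By Dini's theorem they do so uniformly.
\end{proof}

Fix $r_0\ge c^2$ for which the infimum in (c) is at least $1/2$. Then
\begin{equation}\label{lower}
\nu(O_{r_0}(\gamma))\ge\tfrac12\nrm\gamma^{-h}.
\end{equation}
Summing over $G_T$ gives $\#G_T\le2M_{r_0}(cT)^h$. Therefore, for some constant $C$,
\begin{equation}\label{upper}
N(T)\le CT^h\quad\text{for all }T>0.
\end{equation}

\section{Nonarithmeticity of Intersection Numbers}\label{s:arith}

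This section concerns a single mapping class, and is independent of the previous two.

\begin{prop}\label{arith}
Let $g$ be pseudo-Anosov, and let $\alpha\in MF$ be a multiple of neither $g^+$ nor $g^-$. Put $a_n=i(\alpha,g^n\alpha)$. Then $a_n>0$ for large $n$, and the sequence $a_{n+1}/a_n$ converges to $\lambda(g)$ but is not eventually constant.
\end{prop}

We need two lemmas about the train tracks of (B5). We use the same letter for a system of weights and for its measured lamination.

\begin{lem}\label{linear}
Let $\beta\in MF$ have no leaf in common with $\FF$. If $\epsilon$ is small enough, then $i(\beta,w)$ is a linear function of the weights $w$ on $\tau$.
\end{lem}

\begin{proof}
The tangent lines of $\beta$ and of $\FF$ form disjoint compact sets. So for small $\epsilon$ the track meets $\beta$ at angles bounded below independently of $\epsilon$. On the other hand, an arc in $\mathbb H^2$ of curvature less than $\epsilon$ with both ends on a geodesic meets it at angles $O(\epsilon)$. Hence $\tau$ and $\beta$ form no bigons. For a multicurve $w$ carried by $\tau$, the number $i(\beta,w)$ is therefore the $\beta$-measure of its train paths, which is linear in the weights. The general case follows by homogeneity and continuity.
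\end{proof}

The next lemma is Mirzakhani's convexity theorem \cite[Appendix A]{Mir1}. We include a proof.

\begin{lem}\label{convex}
For $\alpha\in MF$ and weights $w,w'$ on $\tau$, we have
$$i(\alpha,w+w')\le i(\alpha,w)+i(\alpha,w').$$
\end{lem}

\begin{proof}
By homogeneity and continuity we may assume that $\alpha$ is a simple closed curve and $w,w'$ are integral. Draw the corresponding multicurves $Y,Y'$ in a tie neighborhood of $\tau$, transverse to the ties and to each other, with as few crossings as possible. Suppose they form a bigon, and take an innermost one. At each corner the two sides leave the tie in the same direction, since otherwise a train path in $\mathbb H^2$ would return to its starting point. So we can exchange the two sides and pull them apart, staying transverse to the ties. This removes two crossings, so there is no bigon.

Next isotope $\alpha$, in general position, to meet $Y\cup Y'$ in as few points as possible. Suppose it forms a bigon with $Y$ or $Y'$, and take an innermost one, say with $Y$. Any arc of $Y'$ in it runs from one side to the other, so pushing $\alpha$ across it removes two points. Thus there is no such bigon, and $\alpha$ meets $Y\cup Y'$ in $i(\alpha,w)+i(\alpha,w')$ points. Resolving the crossings of $Y\cup Y'$ transversely to the ties produces the multicurve $w+w'$ and adds no intersection with $\alpha$.
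\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}]
By (B3), $a_n>0$ for large $n$, and
$$\frac{a_{n+1}}{a_n}=\frac{i(g^{-1}\alpha,g^n\alpha)}{i(\alpha,g^n\alpha)}\longrightarrow\frac{i(g^{-1}\alpha,g^+)}{i(\alpha,g^+)}=\lambda(g).$$
Suppose that $a_{n+1}=\lambda(g)a_n$ for all large $n$. This assumption survives if we replace $g$ by a positive power, or $\alpha$ by some $g^m\alpha$.

Every Hausdorff accumulation point of the supports of $g^n\alpha$ contains the support of $g^+$. Only finitely many laminations do so, and after passing to a power, $g$ fixes each of them. The distance between consecutive supports then tends to $0$, so the supports converge to one lamination $\FF$. The closure of any leaf of $\FF$ contains the support of $g^+$. So Lemma \ref{linear} applies to every $\beta$ with $i(\beta,g^+)>0$, and in particular to closed curves and to each $g^m\alpha$.

Let $J$ be the map of (B4). Choose a track $\tau$ on whose weights $J$ and $J\circ g$ are linear. Replacing $\alpha$ by some $g^m\alpha$, we may assume that $\tau$ carries $g^n\alpha$ for all $n\ge0$. Then choose a second track $\tau'$ on whose weights $J$ and $i(\alpha,\cdot)$ are linear. Fix $k$ such that for all $n\ge k$ the track $\tau'$ carries $g^n\alpha$ and $a_{n+1}=\lambda(g)a_n>0$.

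Put $e_n=J(g^n\alpha)$. Given finitely many real numbers $b_n=b_n^+-b_n^-$, $n\ge0$, split into positive and negative parts, let $p^\pm=\sum b_n^\pm g^n\alpha$, where the sums are sums of weights on $\tau$. Then
$$\sum b_ne_n=J(p^+)-J(p^-),\qquad\sum b_ne_{n+1}=J(gp^+)-J(gp^-).$$
Each of these vanishes exactly when $p^+=p^-$. So $e_n\mapsto e_{n+1}$ defines an injective linear map $U$ of the span of the $e_n$ to itself. The span has finite dimension, so $U$ is invertible.

If $b_n=0$ for $n<k$, we may also form $p^\pm$ on $\tau'$. This gives the same laminations, because their images under $J$ are the same. In this case, therefore,
\begin{equation}\label{lin}
\sum b_na_n=i(\alpha,p^+)-i(\alpha,p^-).
\end{equation}
In particular, every linear relation among the $e_n$ with $n\ge k$ also holds among the $a_n$.

Since $U^k$ is onto, we can write $e_0=\sum_{n\ge k}b_ne_n$. For these coefficients $J(p^+)=J(\alpha)+J(p^-)$, so $p^+=\alpha+p^-$ on $\tau$. By \eqref{lin} and Lemma \ref{convex},
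$$\sum b_na_n\le i(\alpha,\alpha)=0.$$
But applying $U^k$ gives $e_k=\sum b_ne_{n+k}$, and hence
$$0<a_k=\sum b_na_{n+k}=\lambda(g)^k\sum b_na_n .$$
This is a contradiction.
\end{proof}

\section{Ergodicity and Uniqueness of the Invariant Measure}\label{s:erg}

We begin with a substitute for the Lebesgue density theorem.

\begin{lem}\label{density}
Let $\phi$ be a Borel map from $L$ to a separable metric space. For $\nu$-almost every $\xi$ there are $\gamma_n\in G$ with $\nrm{\gamma_n}\to\infty$ such that $\phi(\gamma_n\cdot\zeta)\to\phi(\xi)$ for $\nu$-almost every $\zeta$.
\end{lem}

\begin{proof}
Choose measurably $\gamma_T(\xi)\in G_T$ whose shadow $O_{c^2}$ contains $\xi$, and put $\pi_T(\xi,\zeta)=\gamma_T(\xi)\cdot\zeta$. It suffices to show that $\phi(\pi_T(\xi,\zeta))\to\phi(\xi)$ in $\nu\times\nu$-measure. We can then pass to a sequence converging almost everywhere and apply Fubini's theorem.

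Let $\epsilon>0$. By Lemma \ref{shadow}(c) there is $r\ge c^2$, independent of $T$, such that $\pi_T(\xi,\zeta)\in O_r(\gamma_T(\xi))$ outside a set of measure $\epsilon$. By Lusin's theorem, $\phi$ is continuous on a compact set $Q$ with $r^hM_r\,\nu(L\setminus Q)<\epsilon$. By Lemma \ref{shadow}(a),(b), the pairs for which $\pi_T(\xi,\zeta)\in O_r(\gamma_T(\xi))\setminus Q$ have measure at most
$$\sum_{\gamma\in G_T}\nu(O_r(\gamma))\,\nu\bigl(\gamma^{-1}\cdot(O_r(\gamma)\setminus Q)\bigr)\le r^h\sum_{\gamma\in G_T}\nu(O_r(\gamma)\setminus Q)<\epsilon.$$
So outside a set of measure $3\epsilon$, the points $\xi$ and $\pi_T(\xi,\zeta)$ lie in $Q$ and in a common shadow $O_r(\gamma)$ with $\gamma\in G_T$. The diameters of these shadows tend to $0$, and $\phi$ is uniformly continuous on $Q$.
\end{proof}

\begin{prop}\label{ergodic}
The action of $G$ on $(V,\omega)$ is ergodic.
\end{prop}

\begin{proof}
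Let $B\subset V$ be an invariant Borel set. Its indicator function is the limit almost everywhere, as $\epsilon\to0$, of $F(v)=\epsilon^{-1}\int_0^\epsilon1_B(e^sv)\,ds$. So it suffices to show that each such $F$ is constant almost everywhere. It is $G$-invariant and continuous along rays.

Apply Lemma \ref{density} to $\xi\mapsto f_\xi$, where $f_\xi(t)=F(t\xi)$, viewed in $C(0,\infty)$ with locally uniform convergence. Take $\xi$ and $\gamma_n$ as in that lemma. Passing to a subsequence, we may assume $\gamma_n/\nrm{\gamma_n}\to\xi'\otimes\eta$. For almost every $\zeta\neq\eta$ and every $t>0$, the invariance of $F$ gives
\begin{equation}\label{blowup}
F\Bigl(\frac{t\zeta}{\nrm{\gamma_n}}\Bigr)=f_{\gamma_n\cdot\zeta}\Bigl(\frac{t\,|\gamma_n\zeta|}{\nrm{\gamma_n}}\Bigr)\longrightarrow f_\xi\bigl(i(\eta,t\zeta)\bigr).
\end{equation}
The left side is a $G$-invariant function of $t\zeta$. Hence, for almost every $\zeta$,
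$$f_\xi\bigl(t\,i(g\eta,\zeta)\bigr)=f_\xi\bigl(t\,i(\eta,\zeta)\bigr)\quad\text{for all }g\in G,\ t>0.$$

Let $P$ be the closed group of all $s>0$ with $f_\xi(st)=f_\xi(t)$ for all $t$. Choose a pseudo-Anosov $g\in G$ that does not fix $\eta$ in $PMF$. We have shown that $P$ contains $i(g^{m+1}\eta,\zeta)/i(g^m\eta,\zeta)$ for almost every $\zeta$. Since $\nu$ has full support, we may let $\zeta\to\eta$. Thus $P$ contains $i(g^{m+1}\eta,\eta)/i(g^m\eta,\eta)$ for all large $m$. By Proposition \ref{arith}, $P$ is not discrete. So $P=(0,\infty)$ and $f_\xi$ is constant.

This holds for almost every $\xi$, so $F$ is constant along almost every ray. The left side of \eqref{blowup} is then $F(\zeta)$, while the right side does not depend on $\zeta$.
\end{proof}

\begin{thm}\label{unique}
Let $m$ be a $G$-invariant Borel measure on $V$ with $m\{|v|\le t\}\le Ct^h$ for all $t>0$. Then $m$ is a multiple of $\omega$.
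\end{thm}

\begin{proof}
The element $\gamma^{-1}$ maps $(0,t]\,O_{r_0}(\gamma)$ into $\{|v|\le tr_0/\nrm\gamma\}$. By \eqref{lower},
$$m\bigl((0,t]\,O_{r_0}(\gamma)\bigr)\le2C(tr_0)^h\,\nu(O_{r_0}(\gamma)).$$
Let $Q\subset L$ be compact. Sum over the $\gamma\in G_T$ whose shadows meet $Q$, and let $T\to\infty$. By Lemma \ref{shadow}(a), $m((0,t]\,Q)\le2C(tr_0)^hM_{r_0}\,\nu(Q)$. By regularity, the cone over a $\nu$-null set is $m$-null.

By Fubini's theorem, the invariant measure $m_\epsilon(B)=\epsilon^{-1}\int_0^\epsilon m(e^sB)\,ds$ is therefore absolutely continuous with respect to $\omega$. By Proposition \ref{ergodic} it is a multiple of $\omega$. Now let $\epsilon\to0$.
\end{proof}

\section{Exact Asymptotics for Orbit Growth}\label{s:orbit}

Define continuous, compactly supported functions on $Z$ by
$$\psi_0(A,v)=\bigl(c+1-\max(\nrm A,|v|)\bigr)^+,\qquad\psi(z)=\frac{\psi_0(z)}{\max\bigl(1,\sum_{\gamma\in G}\psi_0(\gamma z)\bigr)}.$$
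The sum is locally finite by Lemma \ref{proper}(a). Since $\psi_0\ge1$ on $Z_c$, Lemma \ref{proper}(b) gives
\begin{equation}\label{partition}
\sum_{\gamma\in G}\psi(\gamma/T,T\gamma^{-1}\zeta)=1\qquad(\zeta\in L,\ T\ge1).
\end{equation}
For $A\in\CC$ put
\begin{equation}\label{Psi}
\Psi(A)=\int_L\psi\Bigl(A,\frac{\zeta}{|A\zeta|}\Bigr)\,|A\zeta|^{-h}\,d\nu(\zeta),
\end{equation}
where the integrand is $0$ if $A\zeta=0$. It vanishes unless $(c+1)^{-1}\le|A\zeta|\le\nrm A\le c+1$. So $\Psi$ is continuous with compact support.

\begin{lem}\label{identity}
For every $T\ge1$ we have $\sum_{\gamma\in G}\Psi(\gamma/T)=T^h$.
\end{lem}

\begin{proof}
The integrand of \eqref{Psi} is homogeneous of degree $-h$ in $\zeta$. By \eqref{conformal} we may replace $\zeta$ by $\gamma^{-1}\zeta$ in it. For $A=\gamma/T$ this gives
$$\Psi(\gamma/T)=T^h\int_L\psi(\gamma/T,T\gamma^{-1}\zeta)\,d\nu(\zeta).$$
Sum over $\gamma$ and use \eqref{partition}.
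\end{proof}

\begin{thm}\label{equi}
There is $\kappa>0$ such that, as $T\to\infty$, the measures $\mu_T=T^{-h}\sum_{\gamma\in G}\delta_{\gamma/T}$ on $\CC$ converge to the measure $\kappa\,\omega\times\nu$ on $\partial\CC=V\times L$, against continuous functions of compact support.
\end{thm}

\begin{proof}
By \eqref{upper},
\begin{equation}\label{tight}
\mu_T\{\nrm A\le t\}\le Ct^h\qquad(t>0).
\end{equation}
So every sequence $T_n\to\infty$ has a subsequence along which $\mu_T$ converges. Let $\mu$ be such a limit. It also satisfies \eqref{tight}. The open ray through any $\gamma\in G$ has $\mu_T$-mass $O(T^{-h})$, so $\mu$ lives on $\partial\CC$.

Like each $\mu_T$, the measure $\mu$ is invariant under left multiplication by $G$. So for every Borel set $B\subset L$, Theorem \ref{unique} applies to the measure $\mu(\,\cdot\times B)$ on $V$. Hence $\mu=\omega\times\nu'$ for a finite measure $\nu'$ on $L$. Each $\mu_T$ is also invariant under the involution of Section \ref{s:limits}. This gives $\nu\times\nu'=\nu'\times\nu$, so $\nu'=\kappa\nu$ for some $\kappa\ge0$. Finally, Lemma \ref{identity} gives
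\begin{equation}\label{kappa}
\kappa\int\Psi\,d(\omega\times\nu)=1.
\end{equation}
So $\kappa$ is positive and does not depend on the subsequence.
\end{proof}

\begin{cor}\label{count}
Let $w$ be a continuous function on $\CC$, homogeneous of degree $0$. Let $\rho$ be a positive continuous function on the support of $w$, homogeneous of degree $1$. Then
$$\lim_{T\to\infty}T^{-h}\sum_{\rho(\gamma)\le T}w(\gamma)=\kappa\iint w(\xi\otimes\eta)\,\rho(\xi\otimes\eta)^{-h}\,d\nu(\xi)\,d\nu(\eta).$$
\end{cor}

\begin{proof}
Integrate $w\,1_{\{\rho\le1\}}$ against $\mu_T$. This function is bounded and vanishes when $\nrm A$ is large. Its discontinuities lie in the $\omega\times\nu$-null set $\{\rho=1\}$. By \eqref{tight}, the region where $\nrm A$ is small contributes uniformly little. So Theorem \ref{equi} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Take $w=1$ and $\rho(A)=\max_{|\alpha|_y=1}|A\alpha|_x$. By (B1),
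$$\rho(\gamma)=e^{d(x,\gamma y)},\qquad\rho(\xi\otimes\eta)=|\xi|_x|\eta|_y .$$
Corollary \ref{count} with $T=e^R$ gives the theorem, with
$$\Lambda(x)=\sqrt\kappa\int_L|\xi|_x^{-h}\,d\nu(\xi).$$
This function is positive and continuous, and it is $G$-invariant by \eqref{conformal}.
\end{proof}

\section{Counting Closed Geodesics}

We deduce Theorem \ref{closed} from Corollary \ref{count} by another choice of $w$ and $\rho$.

\begin{lem}\label{closing}
Let $\gamma_n/\nrm{\gamma_n}\to\xi\otimes\eta$. If $\xi\ne\eta$, then $\gamma_n$ is pseudo-Anosov for large $n$, with $(\gamma_n^+,\gamma_n^-)\to(\xi,\eta)$ and $\lambda(\gamma_n)/\nrm{\gamma_n}\to i(\xi,\eta)$. If $\xi=\eta$, then all fixed points of $\gamma_n$ in $PMF$ tend to $\xi$.
\end{lem}

\begin{proof}
The projective maps $\gamma_n$ converge to $\xi$ uniformly on compact subsets of $PMF\setminus\{\eta\}$. This proves the last claim. If $\xi\ne\eta$, Brouwer's theorem gives fixed points $\alpha_n\to\xi$, and $|\gamma_n\alpha_n|/\nrm{\gamma_n}\to i(\xi,\eta)>0$. So for large $n$ the element $\gamma_n$ has infinite order. It is thus pseudo-Anosov, with $\gamma_n^+=\alpha_n$ and $\lambda(\gamma_n)=|\gamma_n\alpha_n|$. The same argument applies to $\gamma_n^{-1}$.
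\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
For $u,v\in V$ with $i(u,v)=1$, the number $\psi(\xi\otimes u,v)$ does not depend on $\xi\in L$. Call it $\psi(u,v)$. By \eqref{partition}, the $G$-translates of $\psi$ add up to $1$ at every point $(t\gamma,v)\in Z$ with $t\le1$. Passing to the limit with Lemma \ref{rankone}, we get $\sum_\gamma\psi(\gamma u,\gamma v)=1$. Put
$$W(\xi,\eta)=\int_\R\psi\bigl(e^s\eta,\ e^{-s}\xi/i(\xi,\eta)\bigr)\,ds\qquad(\xi\ne\eta\in L).$$
This is continuous and vanishes near the diagonal, and we extend it by $0$. Substituting \eqref{Psi} into \eqref{kappa} gives
$$h\kappa\iint W(\xi,\eta)\,i(\xi,\eta)^{-h}\,d\nu(\xi)\,d\nu(\eta)=1.$$

For pseudo-Anosov $\gamma$ put $w(\gamma)=W(\gamma^+,\gamma^-)$ and $\rho(\gamma)=\lambda(\gamma)$. For other $\gamma$ put $w(\gamma)=0$. Put $w(\xi\otimes\eta)=W(\xi,\eta)$ and $\rho(\xi\otimes\eta)=i(\xi,\eta)$, and extend both functions homogeneously. By Lemma \ref{closing}, Corollary \ref{count} applies. It gives
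$$\Theta(R):=\sum_{\log\lambda(\gamma)\le R}W(\gamma^+,\gamma^-)\sim e^{hR}/h,$$
where the sum runs over pseudo-Anosov elements of $G$.

Group the terms by oriented axis $l=(\xi,\eta)$. The stabilizer of $l$ acts by translations on the line $s\mapsto(e^s\eta,e^{-s}\xi/i(\xi,\eta))$. By Lemma \ref{proper}(a), this action has a finite kernel, of order $k$ say, and image $p\mathbb Z$, where $p$ is the length of the closed geodesic. Integrating $\sum_\gamma\psi(\gamma u,\gamma v)=1$ over a segment of length $p$ of this line gives $k\sum_{l'\in Gl}W(l')=p$. Each $l'\in Gl$ is the oriented axis of exactly $k\lfloor R/p\rfloor$ elements of translation length at most $R$. Therefore
$$\Theta(R)=\sum p\lfloor R/p\rfloor,$$
summed over oriented primitive closed geodesics.

For $p\le R$ we have $\max(p,R/2)\le p\lfloor R/p\rfloor\le R$. So for $0<\theta<1$,
$$\frac{\Theta(R)}R\le n(R)\le n(\theta R)+\frac{\Theta(R)}{\theta R}\le\frac{2\Theta(\theta R)+\Theta(R)}{\theta R}.$$
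Multiply by $hRe^{-hR}$, let $R\to\infty$, and then let $\theta\to1$.
\end{proof}

\end{document}
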